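\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\nb}{\overline{\mathfrak{n}}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\bs}{\backslash}

\begin{document}

\title[Absolute Continuity of the Tempered Spectrum]{Absolute Continuity of the Tempered Spectrum of Higher Rank Locally Symmetric Spaces}
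\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22E46, 22E40, 58J50, 43A85}
\keywords{Locally Symmetric Space, Joint Spectrum, Absolutely Continuous Spectrum, Tempered Representation, Domain of Discontinuity, Boundary Value, Anosov Subgroup}

\begin{abstract}
If $X=G/K$ is a symmetric space of noncompact type and higher rank, and $\Gamma\subset G$ is a discrete subgroup with a wandering point on the Furstenberg boundary, then we prove that the tempered joint spectrum of $\Gamma\bs X$ is purely absolutely continuous, with infinite multiplicity. No finiteness or growth condition is imposed on $\Gamma$. If $\Gamma$ has a wandering point anywhere on the boundary of the maximal Satake compactification, then we obtain a sharp lower bound for the dimension of the tempered spectral measure. Weich and Wolf had shown that this measure has no atoms. We give applications to the Laplacian, to Anosov subgroups, and to the decomposition of $L^2(\Gamma\bs G)$.
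\end{abstract}

\maketitle

\section{Introduction}

If a group $\Gamma$ acts on a topological space, then a point is called \emph{wandering} if it has a neighborhood $U$ with $\gamma U\cap U=\emptyset$ for all but finitely many $\gamma\in\Gamma$. For a Kleinian group, the wandering points on the sphere at infinity make up the domain of discontinuity. In this paper, we show that one wandering point at infinity controls the type of the tempered spectrum of a locally symmetric space of higher rank.

Suppose $G$ is a connected semisimple Lie group with finite center and real rank at least two. Let $G=KAN$ be an Iwasawa decomposition, let $P=MAN$ be the corresponding minimal parabolic subgroup, and put $X=G/K$. Let $\fa$ be the Lie algebra of $A$, let $W$ be the Weyl group, and let $\fa^*_+\subset\fa^*$ be the open positive chamber. The Harish-Chandra isomorphism $D\mapsto p_D$ identifies the algebra $\D(X)$ of invariant differential operators with the algebra of $W$ invariant polynomials on $\fa_\C^*$.

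If $\Gamma\subset G$ is a discrete subgroup, then $\D(X)$ has a joint spectral resolution on $L^2(\Gamma\bs X)$. For a $W$ invariant Borel set $S\subset\fa^*$, we write $\E(S)$ for the spectral projection belonging to the characters $D\mapsto p_D(i\lambda)$ with $\lambda\in S$. The \emph{tempered part} of $L^2(\Gamma\bs X)$ is
$$L^2(\Gamma\bs X)_{\mathrm{temp}}=\E(\fa^*)L^2(\Gamma\bs X).$$
It is the analogue of the spectral subspace for $[1/4,\infty)$ on a hyperbolic surface.

\begin{theorem}\label{main}
Suppose $\Gamma\subset G$ is a discrete subgroup with a wandering point in $G/P$. Then $\E(S)=0$ if and only if $S$ has Lebesgue measure zero. Moreover, there is a unitary isomorphism
$$L^2(\Gamma\bs X)_{\mathrm{temp}}\cong L^2(\fa^*_+,d\lambda)\otimes\ell^2$$
under which each $D\in\D(X)$ becomes multiplication by $p_D(i\lambda)$.
\end{theorem}

Thus the tempered part is unitarily equivalent to $L^2(X)$ as a module for $\D(X)$. The group $\Gamma$ may be infinitely generated, and $L^2(\Gamma\bs G)$ need not be tempered. The hypothesis holds as soon as $\Gamma$ has a wandering point in some flag manifold of $G$, or in the visual boundary of $X$.

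In rank one, the corresponding statement for geometrically finite real hyperbolic manifolds of infinite volume goes back to Patterson \cite{Pa} and Lax and Phillips \cite{LP}. Bunke and Olbrich \cite{BO} decomposed $L^2(\Gamma\bs G)$ for convex cocompact groups by continuing Eisenstein series meromorphically. In higher rank and infinite volume, no theory of resonances for $\D(X)$ is available; see the introduction of \cite{GLW}. The position of the spectrum has been studied by Edwards and Oh \cite{EO} and by Lutsko, Weich, and Wolf \cite{LWW}. Concerning its type, the closest result is Theorem 1.1 of Weich and Wolf \cite{WW}: if $\Gamma$ is torsion free and has a wandering point on the boundary of the visual or the maximal Satake compactification, then $\E$ has no atoms. This leaves open whether there is singular continuous spectrum. It also leaves open whether the Laplacian has eigenvalues on the tempered part, since an eigenspace of the Laplacian corresponds to a whole sphere in $\fa^*$. Theorem \ref{main} answers both questions for every group with a wandering point in $G/P$.

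Let $\Delta\geq0$ be the Laplacian, and let $\rho$ be half the sum of the positive roots, counted with multiplicity. Since $p_\Delta(i\lambda)=|\lambda|^2+|\rho|^2$, we obtain the following.

\begin{corollary}\label{laplace}
Under the hypothesis of Theorem \ref{main}, the Laplacian on $L^2(\Gamma\bs X)_{\mathrm{temp}}$ has purely absolutely continuous spectrum $[|\rho|^2,\infty)$. If $L^2(\Gamma\bs G)$ is tempered, then this holds on all of $L^2(\Gamma\bs X)$.
\end{corollary}

Next, we weaken the hypothesis. Let $\Pi$ be the set of simple roots. For $I\subsetneq\Pi$, put $\fa_I=\bigcap_{\alpha\in I}\ker\alpha$. The boundary of the maximal Satake compactification $\overline X$ is a union of $G$ orbits $\mathcal O_I$, one for each $I\subsetneq \Pi$, and $\mathcal O_\emptyset=G/P$.

\begin{theorem}\label{strata}
Suppose $\Gamma\subset G$ is a discrete subgroup, and suppose some point of $\mathcal O_I$ is wandering for the action of $\Gamma$ on $\overline X$. If $S\subset\fa^*$ is a $W$ invariant Borel set whose image in $\fa_I^*$ has Lebesgue measure zero, then $\E(S)=0$. In particular, $\E$ vanishes on sets of $(\dim\fa_I)$-dimensional Hausdorff measure zero.
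\end{theorem}

The case of a finite set $S$ is the theorem of Weich and Wolf. In Section 5 of \cite{WW}, they verify the wandering hypothesis for all torsion free Anosov subgroups with noncompact quotient, with respect to any parabolic subgroup. Hence we have the following.

\begin{corollary}\label{anosov}
If $\Gamma\subset G$ is a torsion free Anosov subgroup and $\Gamma\bs X$ is noncompact, then $\E$ vanishes on sets of one-dimensional Hausdorff measure zero.
\end{corollary}

In Section \ref{sec:examples}, we exhibit an Anosov subgroup in rank two for which $\E$ charges a pair of lines. So these dimension bounds are sharp, and Theorem \ref{main} is false under the hypothesis of Theorem \ref{strata}.

Our method also applies to nonspherical representations. If $\sigma\in\widehat M$ and $\lambda\in\fa_+^*$, then the unitary principal series $\pi_{\sigma,\lambda}=\operatorname{Ind}_P^G(\sigma\otimes e^{i\lambda})$ is irreducible by Bruhat's theorem (Theorem 7.2 of \cite{Kn}). Let $\mu_\Gamma$ be a measure on $\widehat G$ in the class defined by the direct integral decomposition of $L^2(\Gamma\bs G)$.

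\begin{theorem}\label{bundles}
Suppose $\Gamma\subset G$ is a discrete subgroup with a wandering point in $G/P$. If $\sigma\in\widehat M$ and $S\subset\fa^*_+$ is a Borel set of Lebesgue measure zero, then
$$\mu_\Gamma\bigl(\{\pi_{\sigma,\lambda}\mid\lambda\in S\}\bigr)=0.$$
\end{theorem}

We prove nothing about the nontempered spectrum, or about the tempered series attached to nonminimal parabolic subgroups.

We now describe the proofs and their sources. A wandering point gives an unbounded region of $X$ that maps to $\Gamma\bs X$ with bounded multiplicity. Weich and Wolf show that a square integrable joint eigenfunction with tempered parameter has vanishing boundary values on this region. They then apply the uniqueness theorem of van den Ban and Schlichtkrull \cite{BS1}, \cite{BS2}. For continuous spectrum, square integrability of one function is not enough, because in dimension at least two the Fourier transform of a singular measure can decay rapidly in an open cone. We use instead a Bessel inequality for the whole family of generalized eigenfunctions, and we average it at infinity. Testing the result against functions with nearly null Fourier support shows that the boundary values vanish almost everywhere on the singular spectrum. No estimate uniform in $\lambda$ is required, and for this reason the walls of $\fa_+^*$ cause no difficulty in Theorems \ref{main} and \ref{strata}.

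Averaging at infinity to compare spectral measures is an idea of Bernstein, developed for spherical varieties in \cite{SV} and \cite{DKKS}. Related arguments for one-dimensional Schr\"odinger operators appear in \cite{GP} and \cite{LS}. Our generalized eigenfunctions are constructed by the method of Gelfand and Kostyuchenko, as in \cite{Be}. The multiplicity is found by Cook's method \cite{RS}.

\section{The Joint Spectral Measure and Horospherical Coordinates}
\label{sec:def}

In this section, we fix notation and turn the wandering hypotheses into a statement about $X$. Let $o=eK\in X$, and let $d$ be the Riemannian distance. For $I\subsetneq\Pi$ and $t\geq0$, put
$$\fa_I(t)=\{H\in\fa_I\mid\alpha(H)>t\text{ for all }\alpha\in\Pi\setminus I\},\qquad\fa(t)=\fa_\emptyset(t).$$
The letter $c$ denotes a positive constant which may change from line to line.

The commutative $*$-algebra $C_c^\infty(K\bs G/K)$ acts on $L^2(\Gamma\bs X)$ by convolution. Its spectral resolution is a projection valued measure on $\fa_\C^*/W$, and $\E$ is the restriction of this measure to $i\fa^*/W$. Integrating $p_D$ against the full measure gives a normal operator. It agrees with $D$, acting in the sense of distributions on the domain $\{f\in L^2\mid Df\in L^2\}$. Indeed, both operators are closed, both commute with convolution by $h\in C_c^\infty(K\bs G/K)$, and they agree on every $f*h$; now let $h$ run through an approximate identity. We denote this operator by $D$.

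More generally, let $(\tau,V)$ be a finite-dimensional unitary representation of $K$. A \emph{section} is a function $f\colon G\to V$ with $f(gk)=\tau(k)^{-1}f(g)$ for $k\in K$. We write $L^2(\Gamma\bs G,\tau)$ for the space of left $\Gamma$ invariant sections that are square integrable on $\Gamma\bs G$. If $f$ is in this space and $B\subset X$ is a Borel set, then unfolding gives
\begin{equation}\label{unfold}
\int_B|f|^2\,dx\leq n(B)\|f\|^2,\qquad n(B)=\sup_{x\in X}\#\{\gamma\in\Gamma\mid\gamma x\in B\}.
\end{equation}
Note that $n(B)\leq\#\{\gamma\in\Gamma\mid\gamma B\cap B\neq\emptyset\}$. We say a section has \emph{moderate growth} if $|f(g)|\leq ce^{a\,d(o,go)}$ for some $a$ and $c$.

Let $\Nb$ be the unipotent subgroup opposite to $N$, with Lie algebra $\nb$. Put $\fs=\nb\oplus\fa$ and $\kappa(Y,H)=e^Ye^H\in G$. The map $z\mapsto\kappa(z)o$ is an analytic diffeomorphism $\fs\to X$, and the volume of $X$ pulls back to $e^{2\rho(H)}dY\,dH$. For a section $f$, define
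$$f^\sharp(Y,H)=e^{\rho(H)}f(\kappa(Y,H)).$$
Then $f\mapsto f^\sharp$ is unitary from the square integrable sections on $X$ to $L^2(\fs,V)$.

We let $\U(\nb)\otimes S(\fa_\C)$ act on functions on $\fs$, the first factor by left invariant operators on $\Nb$ and the second by constant coefficient operators on $\fa$. These operators have polynomial coefficients and commute with translations by $\fa$. If $y\in\U(\nb)$ has weight $-\nu$ and $q\in S(\fa_\C)$, then right differentiation by $yq$ on $\Nb A$ is the operator $e^{-\nu(H)}\,y\otimes q$ in our coordinates. Hence, if $D\in\D(X)$ has order $m$, then $(Df)^\sharp=D^\sharp f^\sharp$ with
\begin{equation}\label{radial}
D^\sharp=p_D(\partial)+\sum_{\nu}e^{-\nu}L_{D,\nu}.
\end{equation}
Here $\nu$ runs over finitely many nonzero sums of positive roots, and $L_{D,\nu}\in\U(\nb)\otimes S(\fa_\C)$ has weight $-\nu$ and order at most $m$. The first term is the definition of the Harish-Chandra isomorphism, and $\deg p_D=m$ (see Section II.5 of \cite{He}).

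\begin{lemma}\label{region}
Suppose either that $\Gamma$ has a wandering point in $G/P$ and $I=\emptyset$, or that $\Gamma$ and $I$ are as in Theorem \ref{strata}. After replacing $\Gamma$ by a conjugate, there are an open set $X_0\subset X$ with $n(X_0)<\infty$, an open set $0\in O\subset\fs$, and $t_0>0$ such that
$$\kappa\bigl(O+\fa_I(t_0)\bigr)o\subset X_0.$$
In the first case, we may also arrange that $\gamma X_0\cap X_0=\emptyset$ unless $\gamma$ acts trivially on $X$.
\end{lemma}

\begin{proof}
We use the identity $\kappa(z+H)=\kappa(z)e^H$ for $H\in\fa$.

Consider the second case. The orbit $\mathcal O_I$ contains the limit $x_I$ of $e^Ho$ for $H\in\fa_I(t)$ and $t\to\infty$ (see Section 2 of \cite{WW}). After conjugation, $x_I$ has an open neighborhood $U\subset\overline X$ meeting only finitely many $\gamma U$. Put $X_0=U\cap X$. The existence of $O$ and $t_0$ follows from the continuity of the action of $G$ on $\overline X$.

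In the first case, let $U\subset G/P$ be a nonempty open set meeting only finitely many $\gamma U$. An element that acts trivially on $G/P$ lies in a compact normal subgroup of $G$, so it acts trivially on $X$. Every other element has a nowhere dense fixed point set, by analyticity. Shrinking $U$ and conjugating $\Gamma$, we may therefore assume that $eP\in U$, and that $\gamma U\cap U=\emptyset$ unless $\gamma$ acts trivially on $X$.

Let $\mathsf m$ be the $K$ invariant probability measure on $G/P$, and put $\mathsf m_{go}=g_*\mathsf m$. Define
$$X_0=\{x\in X\mid\mathsf m_x(U)>1/2\}.$$
If $x\in X_0\cap\gamma X_0$, then $U$ and $\gamma U$ both have $\mathsf m_x$ measure greater than $1/2$, so they meet. Next, choose open sets $0\in O$ and $eP\in U'$ with $\kappa(O)U'\subset U$. The cell $\Nb P/P$ has full measure, and $e^H$ contracts it to $eP$ when $H\in\fa(t)$ and $t\to\infty$. Thus $\mathsf m_{e^Ho}(U')>1/2$ for $H\in\fa(t_0)$ if $t_0$ is large. This gives the required inclusion.
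\end{proof}

\section{Boundary Values and Unique Continuation}
\label{sec:boundary}

In this section, we attach boundary values to the solutions of certain differential equations on $\fs$. For scalar joint eigenfunctions, results of this kind are due to van den Ban and Schlichtkrull \cite{BS1}, \cite{BS2}. We give direct proofs, which cover vector valued functions as well.

Fix $I\subsetneq\Pi$ and $H_0\in\fa_I(0)$. For $H\in\fa_I$, let $\partial_H$ be the derivative in the direction $H$, and put $u^H(z)=u(z-H)$.

\begin{definition}\label{admissible}
An operator on $C^\infty(\fs,V)$ is \emph{decaying} if it is a finite sum $\sum_je^{-\nu_j}L_j$ with $\nu_j\in\fa^*$, $\nu_j(H_0)>0$, and $L_j\in\U(\nb)\otimes S(\fa_\C)\otimes\operatorname{End}V$. Let $\Xi\subset\fa_I^*$ be finite. A function $\Phi\in C^\infty(\fs,V)$ is \emph{admissible with frequencies in} $\Xi$ if the following hold.
\begin{enumerate}[(a)]
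\item There is $a\in\R$ such that $\Phi(z+sH_0)=O(e^{as})$ for $s\geq0$, locally uniformly in $z$.
\item For every $H\in\fa_I$, we have $Q_H(\partial_H)\Phi=R_H\Phi$, where $R_H$ is decaying and $Q_H$ is a nonconstant monic polynomial with all roots in $\{i\xi(H)\mid\xi\in\Xi\}$.
\item We have $Q(\partial_{H_0})\Phi=R\Phi$, where $Q$ is a monic polynomial of some degree $m\geq1$ and $R$ is decaying of order at most $m$.
\end{enumerate}
\end{definition}

For $u\in C_c^\infty(\fs,V^*)$, write
$$F_u(s)=\langle\Phi,u^{sH_0}\rangle=\int_\fs\langle\Phi(z+sH_0),u(z)\rangle\,dz.$$
Note that $F_u'=-F_{\partial_{H_0}u}$. If $R=\sum_je^{-\nu_j}L_j$ is decaying, then
\begin{equation}\label{decaying}
\langle R\Phi,u^{sH_0}\rangle=\sum_je^{-s\nu_j(H_0)}F_{L_j'u}(s),
\end{equation}
where $L_j'$ is the transpose of $e^{-\nu_j}L_j$. The operators $L'_j$ have entire coefficients.

\begin{proposition}\label{expansion}
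Suppose $\Phi$ is admissible with frequencies in $\Xi$. Then there are $\delta>0$, $k\in\mathbb N$, and finitely many distributions $T_{\omega,l}$ on $\fs$, indexed by real numbers $\omega$ and integers $l\geq0$, such that
$$\Bigl|F_u(s)-\sum_{\omega,l}T_{\omega,l}(u)\,s^le^{i\omega s}\Bigr|\leq c_C\|u\|_{C^k}e^{-\delta s}$$
whenever $s\geq0$ and $u$ is supported in a compact set $C$. For every $u$, $\omega$, and $l$, there are polynomials $q_\xi$ on $\fa_I$ with
$$T_{\omega,l}(u^H)=\sum_{\xi\in\Xi}q_\xi(H)e^{i\xi(H)}\qquad(H\in\fa_I).$$
\end{proposition}

We call the $T_{\omega,l}$ the \emph{boundary values} of $\Phi$. They are unique, because the expansion implies
\begin{equation}\label{mean}
\lim_{t\to\infty}\frac1t\int_t^{2t}|F_u(s)|^2ds=
\begin{cases}\infty&\text{if }T_{\omega,l}(u)\neq0\text{ for some }\omega\text{ and }l\geq1,\\[2pt]
\sum_\omega|T_{\omega,0}(u)|^2&\text{otherwise.}\end{cases}
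\end{equation}

\begin{proof}
By condition (b) for $H=H_0$ and \eqref{decaying}, we have
\begin{equation}\label{ode}
Q_{H_0}(d/ds)F_u=h_u,\qquad h_u(s)=\sum_je^{-s\nu_j(H_0)}F_{L_j'u}(s).
\end{equation}
Choose $\epsilon>0$ with $\epsilon\leq\nu_j(H_0)$ for all $j$. Let $n=\deg Q_{H_0}$, and let $\mathcal G$ solve $Q_{H_0}(d/ds)\mathcal G=0$ with $\mathcal G^{(j)}(0)=0$ for $j<n-1$ and $\mathcal G^{(n-1)}(0)=1$. The roots of $Q_{H_0}$ are purely imaginary. Hence every solution of the homogeneous equation is a combination of functions $s^le^{i\omega s}$ and is polynomially bounded.

We say a family of functions of $s\geq 0$, indexed by $u$, has \emph{rate} $a$ if for some $k$ it is bounded by $c_C\|u\|_{C^k}e^{as}$ whenever $u$ is supported in a compact set $C$. By condition (a), $F_u$ has some rate $a>0$ with $a\notin\epsilon\mathbb Z$. Then $h_u$ has rate $a-\epsilon$. Now $F_u$ is the sum of $\int_0^s\mathcal G(s-t)h_u(t)dt$ and the homogeneous solution with initial data $F_u^{(j)}(0)$, $j<n$. So if $a-\epsilon>0$, then $F_u$ also has rate $a-\epsilon$. After finitely many steps, $h_u$ has a rate $-\delta<0$. The function
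\begin{equation}\label{remainder}
r_u(s)=-\int_s^\infty\mathcal G(s-t)h_u(t)\,dt
\end{equation}
solves \eqref{ode}, and it has rate $-\delta$ together with its first $n-1$ derivatives. Thus $F_u-r_u$ is a homogeneous solution. Its coefficients $T_{\omega,l}(u)$ are linear combinations of its initial data, so they are distributions. This proves the expansion.

In particular, every $F_u$ is polynomially bounded. By condition (b) and \eqref{decaying}, $F_{Q_H(-\partial_H)u}(s)\to0$ as $s\to\infty$, for all $u$ and all $H\in\fa_I$. By \eqref{mean}, $T_{\omega,l}$ vanishes on $Q_H(-\partial_H)u$. Therefore the smooth function $f(H')=T_{\omega,l}(u^{H'})$ on $\fa_I$ satisfies $Q_H(\partial_H)f=0$ for every $H$. Letting $H$ run through a basis, we see that $f$ is a finite sum of terms $q_\zeta e^{\zeta}$, with distinct complex linear forms $\zeta$ and nonzero polynomials $q_\zeta$. For each such $\zeta$ and each $H$, the number $\zeta(H)$ is a root of $Q_H$. Since $\fa_I$ is not a finite union of proper subspaces, we get $\zeta\in i\Xi$.
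\end{proof}

Our second Proposition is a uniqueness theorem of Holmgren type; compare \cite{BG}.

\begin{proposition}\label{unique}
Suppose $\Phi$ is admissible and real analytic. If all boundary values of $\Phi$ vanish on a nonempty open set $O\subset\fs$, then $\Phi=0$.
\end{proposition}

For the proof, we need test functions with almost analytic bounds. The construction is that of Ehrenpreis and H\"ormander (see Sections 1.3, 1.4, and 8.6 of \cite{Ho}).

\begin{lemma}\label{cutoff}
Let $L_1',\ldots,L_J'$ be operators on $C^\infty(\fs,V^*)$ of order at most $m$ with entire coefficients, where $m\geq 1$. Let $C\subset\fs$ be a closed ball of radius $2r$, and let $k\in\mathbb N$. There is a constant $c_*$ with the following property. For every $z_0$ in the concentric ball of radius $r$ and every unit vector $v\in V^*$, there are smooth functions $u_n$, $n\geq1$, supported in $C$, which converge weakly as measures to $\delta_{z_0}v$ and satisfy
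$$\|L'_{j_n}\cdots L'_{j_1}u_n\|_{C^k}\leq c_*^n\,(n!)^m\qquad\text{for all }j_1,\ldots,j_n.$$
\end{lemma}

\begin{proof}
Put $p=mn+k$. Fix a smooth, even probability density supported in the unit ball, and rescale it to a probability density $\eta_p$ supported in the ball of radius $r/(p+1)$. Let $u_n(z)=\eta_p^{*(p+1)}(z-z_0)v$. This convolution power is supported in the ball of radius $r$, has mean zero, and has variance $O(1/p)$. So $u_n$ is supported in $C$ and tends to $\delta_{z_0}v$.

If $|\beta|\leq p$, then we may distribute $\partial^\beta$ over distinct factors and estimate one undifferentiated factor in the supremum norm. This gives
$$\|\partial^\beta u_n\|_\infty\leq c\,p^{\dim\fs}(c_0p)^{|\beta|}.$$
Enlarge $c_0\geq1$ so that each coefficient $b$ of each $L_j'$ satisfies $|\partial^\beta b|\leq c_0^{|\beta|+1}|\beta|!$ on $C$. For $u$ supported in $C$ and $l\leq p$, put
$$|u|_l=\max_{|\beta|\leq l}\,(2c_0p)^{-|\beta|}\|\partial^\beta u\|_\infty.$$
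Since $\binom{|\beta|}{j}j!\leq p^j$, the Leibniz rule gives $|bu|_l\leq c_0\sum_{j\geq0}2^{-j}|u|_l=2c_0|u|_l$. Hence $|L_j'u|_{l-m}\leq c_1p^m|u|_l$ for $m\leq l\leq p$, with $c_1$ independent of $n$. Applying this $n$ times, we obtain
$$\|L'_{j_n}\cdots L'_{j_1}u_n\|_{C^k}\leq c\,p^{k+\dim\fs}(c_1p^m)^n.$$
The Lemma follows from $p\leq(m+k)n$ and $n^n\leq e^nn!$.
\end{proof}

We can now prove Proposition \ref{unique}.

\begin{proof}
Fix a closed ball $C\subset O$ of radius $2r$. All test functions in this proof are supported in $C$. For such $u$, we have $F_u=r_u$. By \eqref{ode} and \eqref{remainder}, any negative rate for $F_u$ can then be lowered by a fixed positive amount. Hence $F_u$ has every rate, and so do its derivatives.

Next, we use condition (c) of Definition \ref{admissible}. With new $\nu_j$ and $L_j'$, it reads
$$Q(d/ds)F_u(s)=\sum_{j=1}^Je^{-s\nu_j(H_0)}F_{L_j'u}(s),$$
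where each $L'_j$ has order at most $m=\deg Q$. Choose $\epsilon>0$ with $\epsilon\leq\nu_j(H_0)$ for all $j$, and choose $a$ with $a\geq|\operatorname{Re}\zeta|$ for every root $\zeta$ of $Q$. Fix $c$ and $k$ with $|F_u(s)|\leq c\|u\|_{C^k}e^{-as}$.

Suppose $f$ decays faster than every exponential, $\zeta$ is a root of $Q$, and $|f'(s)-\zeta f(s)|\leq be^{-(a+n\epsilon)s}$ with $n\geq1$. The formula
$$f(s)=-\int_s^\infty e^{\zeta(s-t)}\bigl(f'(t)-\zeta f(t)\bigr)dt$$
gives $|f(s)|\leq(n\epsilon)^{-1}be^{-(a+n\epsilon)s}$. We apply this to each of the $m$ linear factors of $Q$ and argue by induction on $n$. The result is
$$|F_u(s)|\leq\frac{c\,e^{-(a+n\epsilon)s}}{(n!\,\epsilon^n)^m}\sum_{j_1,\ldots,j_n}\|L'_{j_n}\cdots L'_{j_1}u\|_{C^k}\qquad(s\geq0),$$
with the same $c$ and $k$ for all $n$. For the functions $u_n$ of Lemma \ref{cutoff}, this becomes
$$|F_{u_n}(s)|\leq c\,\bigl(Jc_*\epsilon^{-m}e^{-\epsilon s}\bigr)^n.$$
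Fix $s$ so large that the quantity in parentheses is less than one, and let $n\to\infty$. We find $\langle\Phi(z_0+sH_0),v\rangle=0$ for all $v$ and all $z_0$ in a ball of radius $r$. Since $\Phi$ is analytic, it is zero.
\end{proof}

\section{Boundary Values of Eigenfunctions}
\label{sec:eigen}

In this section, we check that the results of Section \ref{sec:boundary} apply to eigenfunctions with tempered parameters. We begin with the scalar case, in which $I$ is arbitrary and $\lambda$ may be singular.

\begin{lemma}\label{scalar}
Suppose $\lambda\in\fa^*$, and suppose $\varphi\in C^\infty(X)$ has moderate growth and satisfies $D\varphi=p_D(i\lambda)\varphi$ for all $D\in\D(X)$. Then $\varphi^\sharp$ is admissible with frequencies in $(W\lambda)|_{\fa_I}$.
\end{lemma}

\begin{proof}
Condition (a) follows from $d(o,\kappa(z+sH_0)o)\leq d(o,\kappa(z)o)+s|H_0|$. Fix $H\in\fa_I$, and put $m=|W|$. There are $D_j\in\D(X)$ of order at most $j$ such that
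$$\prod_{w\in W}(x-wH)=\sum_{j=0}^mp_{D_j}\,x^{m-j}\quad\text{in }S(\fa_\C)[x].$$
The operator $R=\sum_j\partial_H^{m-j}D_j^\sharp$ has order at most $m$, and
$$R\varphi^\sharp=\prod_{w\in W}\bigl(\partial_H-i\lambda(wH)\bigr)\varphi^\sharp.$$
So conditions (b) and (c) will both follow once we show that $R$ is decaying. By \eqref{radial}, $R=\sum_\nu e^{-\nu}L_\nu$, where $\nu$ runs over sums of positive roots and $L_\nu$ has weight $-\nu$. The term with $\nu=0$ is $\prod_w(H-wH)=0$. This finishes the proof when $I=\emptyset$.

In general, let $R_0$ be the sum of the terms with $\nu(H_0)=0$. We must show $R_0=0$. Let $G_I$ be the identity component of the centralizer of $\fa_I$. Let $\Nb_I\subset\Nb$ be the normal subgroup corresponding to the roots that do not vanish on $\fa_I$. Then
$$\Nb_I\bs X\cong(\Nb\cap G_I)A\cong G_I/(K\cap G_I).$$
If $\nu(H_0)>0$, then $L_\nu$ lies in the ideal generated by the Lie algebra of $\Nb_I$, so it annihilates left $\Nb_I$ invariant functions. The remaining $L_\nu$ involve only $\fa$ and the Lie algebra of $\Nb\cap G_I$. Thus $R_0$ is the operator induced by $R$ on $\Nb_I\bs X$.

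We now undo the twist by $e^\rho$. Each $D_j$ induces a $G_I$ invariant operator on $\Nb_I\bs X$, because $G_I$ normalizes $\Nb_I$. The operator $\partial_H$ becomes $\rho(H)$ plus differentiation along the central subgroup $\exp(\R H)\subset G_I$, which is also invariant. So $R_0$ corresponds to an invariant differential operator on $G_I/(K\cap G_I)$. Up to a shift, its image under the Harish-Chandra homomorphism of $G_I$ is the term with $\nu=0$. This term vanishes and the homomorphism is injective. Hence $R_0=0$.
\end{proof}

Next, we treat sections. Let $\ZZ(\fg)$ denote the center of $\U(\fg)$.

\begin{lemma}\label{vector}
Let $I=\emptyset$, $\sigma\in\widehat M$, and $\lambda\in\fa_+^*$. Suppose $\varphi$ is a smooth section of moderate growth on which $\ZZ(\fg)$ acts by the infinitesimal character of $\pi_{\sigma,\lambda}$. Then $\varphi^\sharp$ is admissible with frequencies in $W\lambda$.
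\end{lemma}

\begin{proof}
Condition (a) holds as before. Let $\ft$ be a Cartan subalgebra of the Lie algebra $\fm$ of $M$, and put $\fh=\ft\oplus\fa$. Let $W_\fm\subset W_\fg$ be the Weyl groups of $(\fm_\C,\ft_\C)$ and $(\fg_\C,\fh_\C)$. The commutative algebra
$$\mathcal A=\ZZ(\fm)\otimes S(\fa_\C)\cong S(\fh_\C)^{W_\fm}$$
acts on $C^\infty(\fs,V)$ by constant coefficient operators, since right differentiation of a section by an element of $\U(\mathfrak k)$ is given by an endomorphism of $V$. For $D\in\ZZ(\fg)$, let $p_D\in S(\fh_\C)^{W_\fg}\subset\mathcal A$ be its Harish-Chandra image. Modulo $\nb\,\U(\fg)$, the element $D$ equals $p_D$ shifted by $\rho$. Using $\U(\fg)=\U(\nb)\U(\fa)\U(\mathfrak k)$, we obtain, as in \eqref{radial},
\begin{equation}\label{radial2}
(D\varphi)^\sharp=p_D\varphi^\sharp+R_D\varphi^\sharp,
\end{equation}
where $R_D$ is decaying of order at most $\deg p_D$. The first paragraph of the proof of Lemma \ref{scalar}, applied to $\prod_{w\in W_\fg}(x-wH_0)$, now gives condition (c).

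The infinitesimal character of $\pi_{\sigma,\lambda}$ is $\Lambda=\Lambda_\sigma+i\lambda$ with $\Lambda_\sigma\in i\ft^*$ (Proposition 8.22 of \cite{Kn}). Let $\mathcal I\subset\mathcal A$ be the ideal generated by the elements $p_D-p_D(\Lambda)$ and by the kernel of $\ZZ(\fm)\to\operatorname{End}V$. By \eqref{radial2}, each element of $\mathcal I$ acts on $\varphi^\sharp$ in the same way as some decaying operator. We claim that every common zero $\Lambda'\in\fh_\C^*$ of $\mathcal I$ satisfies $\Lambda'|_\fa\in iW\lambda$. Given the claim, the Nullstellensatz shows that a power of $\prod_{w\in W}(H-i\lambda(wH))$ lies in $\mathcal I$ for every $H\in\fa$. This is condition (b).

To prove the claim, note that $\Lambda'=w\Lambda$ for some $w\in W_\fg$. Moreover $\Lambda'|_\ft\in i\ft^*$, because $\tau$ is unitary. The group $W_\fg$ preserves the real form $i\ft^*\oplus\fa^*$ of $\fh^*_\C$. Taking imaginary parts with respect to this real form, we find $w\lambda\in\fa^*$. Every element of $W$ is induced by an element of $W_\fg$ that preserves $\ft$ and $\fa$. Choose such an element $w_1$ with $w_1w\lambda$ in the closure of $\fa_+^*$. Then $w_1w\lambda$ and $\lambda$ are both dominant for a positive system of $(\fg_\C,\fh_\C)$ compatible with $\fa_+^*$, so they are equal. The stabilizer of $\lambda$ is generated by the reflections in the roots orthogonal to $\lambda$. As $\lambda$ is regular, this stabilizer is $W_\fm$. Hence $w\in w_1^{-1}W_\fm$, and $\Lambda'|_\fa=iw_1^{-1}\lambda$, as claimed.
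\end{proof}

\section{The Tempered Spectrum Part I}
\label{sec:part1}

We now prove Theorems \ref{strata} and \ref{bundles}, together with the absolute continuity in Theorem \ref{main}. The multiplicity will be computed in the next section. Throughout, $I$, $X_0$, $O$, and $t_0$ are as in Lemma \ref{region}. We treat two cases at once.
\begin{enumerate}[(i)]
\item The representation $\tau$ is trivial, $\D=\D(X)$, the set $S\subset\fa^*$ is compact, and $\chi_\lambda(D)=p_D(i\lambda)$.
\item We have $I=\emptyset$ and $\D=\ZZ(\fg)$, the set $S\subset\fa_+^*$ is compact, and $\chi_\lambda$ is the infinitesimal character of $\pi_{\sigma,\lambda}$ for a fixed $\sigma$.
\end{enumerate}
Suppose $\mu$ is a finite Borel measure on $S$. By a \emph{spectral embedding}, we mean an isometry $\mathcal J\colon L^2(S,\mu)\to L^2(\Gamma\bs G,\tau)$ such that, in the sense of distributions,
\begin{equation}\label{intertwine}
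D\mathcal J\psi=\mathcal J\bigl(\lambda\mapsto\chi_\lambda(D)\psi(\lambda)\bigr)\qquad(D\in\D).
\end{equation}

\begin{proposition}\label{null}
Suppose there is a spectral embedding of $L^2(S,\mu)$. If the set $S'=(WS)|_{\fa_I}\subset\fa_I^*$ has Lebesgue measure zero, then $\mu=0$.
\end{proposition}

We require two Lemmas. The first provides generalized eigenfunctions and a Bessel inequality for them.

\begin{lemma}\label{kernel}
Suppose there is a spectral embedding of $L^2(S,\mu)$. Then there is a measurable family of sections $\varphi_\lambda$ with the following properties. For $\mu$ almost every $\lambda$, the section $\varphi_\lambda$ is nonzero, real analytic, of moderate growth, and satisfies $D\varphi_\lambda=\chi_\lambda(D)\varphi_\lambda$ for $D\in\D$. For every $u\in C_c^\infty(O+\fa_I(t_0),V^*)$, we have
\begin{equation}\label{bessel}
\int_S|\langle\varphi_\lambda^\sharp,u\rangle|^2d\mu(\lambda)\leq n(X_0)\|u\|_{L^2}^2.
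\end{equation}
\end{lemma}

\begin{proof}
The Casimir operator $\Omega\in\D$ is elliptic on sections. By interior elliptic estimates and homogeneity, there is a constant $c$, independent of $x\in X$, such that
\begin{equation}\label{sobolev}
|f(x)|^2\leq c\sum_{j=0}^{\dim X}\int_{B(x,1)}|\Omega^jf|^2
\end{equation}
for every section $f$ for which the right side is finite. If $\gamma B(x,1)$ meets $B(x,1)$, then $d(o,\gamma o)\leq2d(o,x)+2$. Since $\Gamma$ is discrete and balls in $X$ have at most exponential volume, $n(B(x,1))$ grows at most exponentially in $d(o,x)$. Also, $\chi_\lambda(\Omega)$ is bounded on $S$. Combining \eqref{unfold}, \eqref{intertwine}, and \eqref{sobolev}, we get
$$|\mathcal J\psi(x)|\leq ce^{a\,d(o,x)}\|\psi\|$$
for some $a$. It follows that, for large $b$, the map $\mathcal J$ is Hilbert--Schmidt into the space of sections on $X$ that are square integrable for $e^{-b\,d(o,x)}dx$. Let $\varphi_\lambda$ be its kernel, so that
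$$\langle(\mathcal J\psi)^\sharp,u\rangle=\int_S\psi(\lambda)\langle\varphi^\sharp_\lambda,u\rangle\,d\mu(\lambda)$$
for all test functions $u$. For almost every $\lambda$, the section $\varphi_\lambda$ lies in the weighted space.

We test \eqref{intertwine} for finitely many generators of $\D$ against a countable dense set of test functions. This shows that $D\varphi_\lambda=\chi_\lambda(D)\varphi_\lambda$ for almost every $\lambda$. Such a section is analytic by elliptic regularity, and it has moderate growth by \eqref{sobolev}. If $\varphi_\lambda$ vanished for $\lambda$ in a set of positive measure, then $\mathcal J$ would annihilate the indicator function of that set. This is impossible for an isometry.

Finally, the left side of \eqref{bessel} equals $\sup_{\|\psi\|\leq1}|\langle(\mathcal J\psi)^\sharp,u\rangle|^2$. By Lemma \ref{region}, the support of $u$ corresponds to a subset of $X_0$. So \eqref{bessel} follows from the Cauchy--Schwarz inequality and \eqref{unfold}.
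\end{proof}

The second Lemma is the only place where we use that $S'$ is null.

\begin{lemma}\label{reproduce}
Suppose $S'\subset\fa_I^*$ is compact and has Lebesgue measure zero. Then there are $\theta_j\in C_c^\infty(\fa_I)$ with $\|\theta_j\|_{L^2}\to0$ such that
$$\int_{\fa_I}\theta_j(H)q(H)e^{i\xi(H)}dH\longrightarrow q(0)$$
for every $\xi\in S'$ and every polynomial $q$.
\end{lemma}

\begin{proof}
Choose $\beta_j\in C_c^\infty(\fa_I^*)$ with $0\leq\beta_j\leq1$, equal to one near $S'$, and with support of measure less than $1/j$. Let $\widetilde\theta_j$ be the Schwartz function with $\int\widetilde\theta_j(H)e^{i\xi(H)}dH=\beta_j(\xi)$. By the Plancherel theorem, $\|\widetilde\theta_j\|_{L^2}\to0$. Differentiating in $\xi$, we get $\int\widetilde\theta_j(H)q(H)e^{i\xi(H)}dH=q(0)$ for $\xi\in S'$. To obtain $\theta_j$, multiply $\widetilde\theta_j$ by a cutoff function with values in $[0,1]$, chosen so that $\int|\theta_j-\widetilde\theta_j|(1+|H|)^jdH<1/j$.
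\end{proof}

We are now ready to prove Proposition \ref{null}.

\begin{proof}
Let $\varphi_\lambda$ be as in Lemma \ref{kernel}. By Lemma \ref{scalar} in case (i) and Lemma \ref{vector} in case (ii), almost every $\varphi_\lambda^\sharp$ is admissible with frequencies in a finite subset of $S'$. Denote its boundary values by $T^\lambda_{\omega,l}$. For a test function $u$, put
$$\mathcal M_\lambda(u)=\lim_{t\to\infty}\frac1t\int_t^{2t}|\langle\varphi_\lambda^\sharp,u^{sH_0}\rangle|^2ds\in[0,\infty].$$
This is a measurable function of $\lambda$, and its value is given by \eqref{mean}.

Suppose $u$ is supported in $O+B$ for some compact set $B\subset\fa_I$. Then $u^{sH_0}$ is supported in $O+\fa_I(t_0)$ for all large $s$. Averaging \eqref{bessel} over $s$ and applying Fatou's lemma, we obtain
\begin{equation}\label{limitbessel}
\int_S\mathcal M_\lambda(u)\,d\mu(\lambda)\leq n(X_0)\|u\|_{L^2}^2.
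\end{equation}
The constant does not depend on $B$.

Now fix $u\in C_c^\infty(O,V^*)$. With $\theta_j$ as in Lemma \ref{reproduce}, define
$$u_j=\int_{\fa_I}\theta_j(H)\,u^H\,dH.$$
The estimate \eqref{limitbessel} applies to each $u_j$. Young's inequality on the cosets of $\fa_I$ in $\fs$ gives $\|u_j\|_{L^2}\leq c_u\|\theta_j\|_{L^2}$, which tends to zero. On the other hand, the last assertion of Proposition \ref{expansion} and Lemma \ref{reproduce} give
$$T^\lambda_{\omega,l}(u_j)=\int_{\fa_I}\theta_j(H)\,T^\lambda_{\omega,l}(u^H)\,dH\longrightarrow T^\lambda_{\omega,l}(u)$$
for almost every $\lambda$ and all $\omega$ and $l$. The right side of \eqref{mean} is a lower semicontinuous function of the finitely many numbers $T_{\omega,l}(u)$. Hence $\mathcal M_\lambda(u)\leq\liminf_j\mathcal M_\lambda(u_j)$. A second application of Fatou's lemma yields
$$\int_S\mathcal M_\lambda(u)\,d\mu(\lambda)\leq\liminf_jn(X_0)\|u_j\|^2_{L^2}=0.$$
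Thus all of the numbers $T^\lambda_{\omega,l}(u)$ vanish for almost every $\lambda$.

Let $u$ run through a countable dense subset of $C_c^\infty(O,V^*)$. We find that, for almost every $\lambda$, all boundary values of $\varphi_\lambda^\sharp$ vanish on $O$. By Proposition \ref{unique}, $\varphi_\lambda=0$ almost everywhere. But $\varphi_\lambda\neq0$ almost everywhere by Lemma \ref{kernel}. Hence $\mu=0$.
\end{proof}

Next, we deduce Theorem \ref{strata}. The same argument, with $I=\emptyset$, shows that $\E$ vanishes on null sets in Theorem \ref{main}.

\begin{proof}
Let $S_1\subset\fa^*$ be a $W$ invariant Borel set with null image in $\fa_I^*$, and suppose $f=\E(S_1)f$. Regard the spectral measure $\mu_f$ of $f$ as a measure on the closure of $\fa^*_+$. Let $S$ be a compact subset of $S_1$ in this closed chamber, and let $\mu=\mu_f|_S$. Then $\psi\mapsto(\int_S\psi\,d\E)f$ is a spectral embedding in case (i). By Proposition \ref{null}, $\mu_f(S)=0$. By inner regularity, $\mu_f=0$, and so $f=0$.
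\end{proof}

Finally, we prove Theorem \ref{bundles}.

\begin{proof}
We may assume that $\mu_\Gamma$ is finite. The map $\lambda\mapsto\pi_{\sigma,\lambda}$ is a Borel injection of $\fa_+^*$ into $\widehat G$. Let $\mu$ be the pullback of $\mu_\Gamma$ to $S$; by inner regularity, we may take $S$ compact. In the compact picture, all of the $\pi_{\sigma,\lambda}$ act on one Hilbert space $\mathcal H$, with the same action of $K$. So there is an isometric intertwining operator
$$\iota\colon L^2(S,\mu)\otimes\mathcal H=\int_S^\oplus\pi_{\sigma,\lambda}\,d\mu(\lambda)\longrightarrow L^2(\Gamma\bs G).$$
Choose a nonzero, finite-dimensional, $K$ invariant subspace of $\mathcal H$, and call it $V^*$. The formula
$$\langle\mathcal J\psi(g),v\rangle=(\dim V)^{-1/2}\,\iota(\psi\otimes v)(g)\qquad(v\in V^*)$$
defines a spectral embedding in case (ii). By Proposition \ref{null}, $\mu=0$.
\end{proof}

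\section{The Tempered Spectrum Part II}
\label{sec:part2}

In this section, we complete the proof of Theorem \ref{main}. We know that $\E$ is absolutely continuous, and $L^2(\Gamma\bs X)$ is separable. By spectral multiplicity theory, the following Proposition is all that remains.

\begin{proposition}\label{wave}
Suppose $\Gamma$ has a wandering point in $G/P$. Then there is an isometry of $L^2(\fa_+^*)\otimes\ell^2$ into $L^2(\Gamma\bs X)$ which intertwines multiplication by the indicator function of $S$ with $\E(S)$, for every $W$ invariant Borel set $S\subset\fa^*$.
\end{proposition}

\begin{proof}
Choose $X_0$, $O$, and $t_0$ as in the last sentence of Lemma \ref{region}. Then $X_0$ embeds in $\Gamma\bs X$. After rescaling the measure on $\Gamma\bs X$ by a constant, the embedding preserves volume. Put $O_1=O\cap\nb$. Fix a smooth function $\beta$ on $\fa$, bounded together with all of its derivatives, which vanishes outside $\fa(t_0+1)$ and equals one on $\fa(t_0+2)$.

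Let $\mathcal D$ be the span of the functions
$$\psi(Y,H)=u(Y)\int_{\fa^*}b(\lambda)e^{i\lambda(H)}d\lambda,\qquad u\in C_c^\infty(O_1),\quad b\in C_c^\infty(\fa_+^*).$$
The Fourier transform identifies the closure of $\mathcal D$ in $L^2(\fs)$ with $L^2(\fa_+^*)\otimes L^2(O_1)$. For $D\in\D(X)$, the operator $D^0=p_D(\partial)$ preserves $\mathcal D$ and corresponds to multiplication by $p_D(i\lambda)$. For $\psi\in\mathcal D$, let $\Theta\psi$ be the function supported in $X_0$ with $(\Theta\psi)^\sharp=\beta\psi$, regarded as a smooth function on $\Gamma\bs X$. The factors $e^{-\nu}$ in \eqref{radial} are bounded on the support of $\beta$. Hence $\Theta\psi$ lies in the domain of every $D$.

Put $\psi_t=e^{-it\Delta^0}\psi\in\mathcal D$. Each derivative of $\psi_t$ has $L^2$ norm independent of $t$. Up to a constant, the phase in the integral defining $\psi_t$ is $\lambda(H)-t|\lambda|^2$. Identifying $\fa$ with $\fa^*$, its gradient is $H-2t\lambda$. Choose $\epsilon>0$ such that $\langle\alpha,\lambda\rangle\geq\epsilon$ for all $\alpha\in\Pi$ and all $\lambda$ in the Fourier support of $\psi$. For such $\lambda$, for $t\geq 1$, and for $H\notin\fa(\epsilon t)$, we have $|H-2t\lambda|\geq c(t+|H|)$. Integration by parts shows that $\psi_t$ and its derivatives are $O((t+|H|)^{-n})$ in this region, for every $n$. On $\fa(\epsilon t)$, we have $e^{-\nu}\leq e^{-\epsilon t}$ for each $\nu$ in \eqref{radial}, and $\beta=1$ when $t$ is large. Therefore, as $t\to\infty$,
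\begin{equation}\label{cook}
\|D\Theta\psi_t-\Theta D^0\psi_t\|=O(t^{-2}),\qquad\|\Theta\psi_t\|\to\|\psi\|.
\end{equation}
Taking $D=\Delta$, we see that $e^{it\Delta}\Theta\psi_t$ has an integrable derivative on $[1,\infty)$. So
$$\mathcal W\psi=\lim_{t\to\infty}e^{it\Delta}\Theta\psi_t$$
exists and extends to an isometry on the closure of $\mathcal D$. Each $D$ is closed and commutes with $e^{it\Delta}$. Hence \eqref{cook} gives $D\mathcal W\psi=\mathcal WD^0\psi$ for $\psi\in\mathcal D$.

Choose formally self-adjoint generators $D_1,\ldots,D_n$ of $\D(X)$. The joint spectral measure of $\mathcal W\psi$ for the $D_j$ and that of $\psi$ for the $D_j^0$ are measures on $\R^n$ with the same moments. The second has compact support, so they are equal. The polynomials $p_{D_j}$ separate the $W$ orbits in $\fa_\C^*$. It follows that $\mathcal W^*\E(S)\mathcal W$ is multiplication by the indicator function of $S$. As this operator is a projection and $\mathcal W$ is an isometry, $\mathcal W$ intertwines it with $\E(S)$. Since $L^2(O_1)\cong\ell^2$, the Proposition and Theorem \ref{main} are proved.
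\end{proof}

\section{Examples and Applications}
\label{sec:examples}

In this section, we give some groups to which Theorem \ref{main} applies. Then we show that the hypotheses of our Theorems cannot be dropped.

\subsection{Groups with a Domain of Discontinuity}

If $Q\supset P$ is a parabolic subgroup, then every point of $G/P$ above a wandering point of $G/Q$ is wandering. So Theorem \ref{main} applies to every discrete group that acts properly discontinuously on a nonempty open subset of a flag manifold, and to all of its subgroups. The $G$ orbits in the visual boundary are flag manifolds, so a wandering point there also suffices.

Such groups can have large growth. Let $G=\operatorname{SO}_0(2,n)$ with $n\geq3$, and let $\Gamma\subset\operatorname{SO}_0(1,n)\subset G$ be any discrete group with a nonempty domain of discontinuity in $S^{n-1}$. An isotropic plane in $\R^{2,n}$ meets $\R^{1,n}$ in an isotropic line. This defines a continuous, $\Gamma$ equivariant map from a flag manifold of $G$ onto $S^{n-1}$, so Theorem \ref{main} applies. By \cite{LWW}, $L^2(\Gamma\bs G)$ is tempered exactly when the growth indicator function of $\Gamma$ is at most $\rho$. Here this means $\delta\leq n/2$, where $\delta$ is the critical exponent of $\Gamma$ on hyperbolic space. For a singly degenerate Kleinian surface group, we have $n=3$ and $\delta=2$ by \cite{BJ}. Then $\Gamma\bs X$ has nontempered spectrum, while its tempered part is equivalent to $L^2(X)$.

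In other cases, the tempered part is everything. Suppose $G$ is simple of real rank at least three, and $\Gamma$ is contained in a subgroup that is Anosov with respect to $P$. Kapovich, Leeb, and Porti \cite{KLP} proved that such a group has a nonempty domain of proper discontinuity in $G/P$. Apart from zero, its limit cone lies in the open Weyl chamber, so $L^2(\Gamma\bs G)$ is tempered by \cite{LWW}. Thus Corollary \ref{laplace} describes the whole spectrum of the Laplacian on $\Gamma\bs X$.

\subsection{Singular Continuous Spectrum}

Let $G_1=\operatorname{PSL}(2,\R)$ and $G=G_1\times G_1$, and let $\Gamma$ be the diagonal image of a torsion free, cocompact lattice in $G_1$. This subgroup is Anosov. The compactification $\overline X$ is a product of two closed discs, and every point of $\mathbb H^2\times\partial\mathbb H^2$ is wandering. So Theorem \ref{strata} applies with $\dim\fa_I=1$.

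Consider the functions in $L^2(\Gamma\bs X)$ that depend only on the distance between the two coordinates. They form a copy of the space of radial functions in $L^2(\mathbb H^2)$. On this subspace, the Laplacians of the two factors agree and have spectrum $[1/4,\infty)$. Hence
$$\E\bigl(\{(\lambda_1,\lambda_2)\mid\lambda_1=\pm\lambda_2\}\bigr)\neq0.$$
Thus $\Gamma\bs X$ has singular continuous tempered spectrum of dimension exactly one. The bound in Corollary \ref{anosov} is attained, and the absence of atoms proved in \cite{WW} does not imply absolute continuity.

\subsection{Complex Groups}

Suppose $G$ is a complex semisimple group. Then every irreducible tempered representation is a unitary principal series $\pi_{\sigma,\lambda}$ with $\lambda$ in the closure of $\fa_+^*$. If $\Gamma$ has a wandering point in $G/P$, then Theorem \ref{bundles} shows that the singular part of $\mu_\Gamma$ on the whole tempered dual is carried by the walls. For trivial $\sigma$, the walls carry no mass by Theorem \ref{main}.

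For other $\sigma$, they can. A quasi-Fuchsian manifold $\Gamma_1\bs\mathbb H^3$ has a nonzero square integrable harmonic one-form \cite{MP}. This form generates a principal series $\pi_{\sigma,0}$ of $\operatorname{PSL}(2,\C)$ inside $L^2(\Gamma_1\bs\operatorname{PSL}(2,\C))$. The group $\Gamma=\Gamma_1\times\Gamma_1\subset\operatorname{PSL}(2,\C)^2$ has a wandering point in $G/P$, and $\mu_\Gamma$ has an atom with $\lambda=0$. So the restriction to regular $\lambda$ in Theorem \ref{bundles} is necessary.

\end{document}
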